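\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumitem,geometry,cleveref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\df}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tower}{\operatorname{tower}}
\newcommand{\disc}[1]{[\![#1]\!]}

\title[One-dependent colouring]{One-dependent colouring \\ with few colours or small coding radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every graph of maximum degree $\Delta$ has a $1$-dependent proper colouring with $15\Delta$ colours whose law is invariant under all automorphisms. The number of colours is optimal up to a constant factor, both on regular trees and on $\Z^d$. With twice as many colours, the colouring of $\Z^d$ is an isometry-equivariant finitary factor of an i.i.d.\ process with exponential tail. A second construction uses more colours, but is an equivariant finitary factor whose coding radius has tower-function tail. It yields an isometry-invariant finitely dependent $4$-colouring of $\Z^d$ with the best tail possible for any finitary colouring. These results answer two questions of Holroyd. Neither construction uses a previously known finitely dependent colouring.
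\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let $G=(V,E)$ be a countable simple graph. A \df{$q$-colouring} of $G$ is a random process $X=(X(v):v\in V)$ with values in $[q]=\{1,\ldots,q\}$ in which adjacent vertices almost surely receive different values. A process is \df{$k$-dependent} if its restrictions to any two sets at graph distance more than $k$ are independent, and \df{finitely dependent} if this holds for some $k$. It is \df{invariant} if every automorphism of $G$ preserves its law. For the lattice $\Z^d$ this means invariance under all isometries.

Holroyd and Liggett \cite{hl} discovered an invariant $1$-dependent $4$-colouring of $\Z$. They deduced a $1$-dependent $4^d$-colouring of $\Z^d$ that is invariant under translations only. Holroyd \cite{sym} obtained full invariance at the price of a very large dependence distance. His theorem gives a finitely dependent $4$-colouring of $\Z^d$ that is an isometry-equivariant finitary factor of an i.i.d.\ process, with exponential tail for the coding radius. (These terms are defined below.) He asked whether an invariant colouring of $\Z^d$ can be $1$-dependent, and whether any finitely dependent colouring, even of $\Z$, has a coding radius with faster than exponential decay \cite[Questions 1 and 3]{sym}. The first question is also raised for regular trees in \cite{hl,star}.

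There has been progress since. For maximum degree $\Delta$, Tim\'ar \cite{timar} constructed an invariant $2$-dependent $3^{\Delta(\Delta+1)/2}$-colouring of any unimodular transitive graph, and a $4$-dependent finitary factor with $4^{\Delta(\Delta+1)/2}$ colours on any graph. Akbari et al.\ \cite{akbari} gave an invariant $(\Delta+1)$-colouring whose dependence distance grows with $\Delta$. These works, like the recent results on subshifts in \cite{ct}, take the colourings of paths and cycles from \cite{hl,hhl-cycle} as their starting point. A new $1$-dependent colouring of $\Z$, with $2\cdot 10^4$ colours, was found by Flin, Li and Suomela \cite{fls} in connection with quantum algorithms. As far as we know, both questions have remained open, and the best known tail has remained the exponential one of \cite{hhl,sym}.

We answer both questions positively, in each case with a bound of optimal order.

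\begin{thm}\label{few}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\geq1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $q\geq 15\Delta$ there exists an invariant $1$-dependent $q$-colouring of $G$, whose law is also symmetric under permutations of the colours.
\item If $G=\Z^d$ and $q\geq 60d$, this colouring is an equivariant finitary factor of an i.i.d.\ process, and the coding radius has exponential tail.
\end{enumerate}
\end{thm}

An invariant $1$-dependent colouring needs at least $\Delta^\Delta/(\Delta-1)^{\Delta-1}>e(\Delta-1)$ colours on the $\Delta$-regular tree, and at least $(d+1)^{d+1}/d^d>ed$ colours on $\Z^d$. These bounds are derived in \cite{hl} from Shearer's theorem \cite{shearer}. Thus the minimum number of colours for $\Z^d$ lies between $ed$ and $30d$. The linear upper bound appears to be new even if only translation-invariance is required.

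Write $\tower(r)$ for the result of applying the exponential function $\lfloor r\rfloor$ times to $1$.

\begin{thm}\label{fast}
Every graph of maximum degree at most $\Delta$ has a $1$-dependent $290^{\Delta(\Delta+1)/2}$-colouring that is an equivariant finitary factor of an i.i.d.\ process, and whose coding radius $R_v$ at each vertex $v$ satisfies
$$\P(R_v>r)\leq \frac{\Delta^2}{\tower(r-4)},\qquad r=4,5,\ldots.$$
\end{thm}

This gives the following strengthening of the main theorem of \cite{sym}.

\begin{cor}\label{four}
For each $d\geq 2$ there exists a finitely dependent $4$-colouring of $\Z^d$ that is an isometry-equivariant finitary factor of an i.i.d.\ process, with $\P(R_0>r)\leq C/\tower(cr)$ for all $r\geq0$, where $c,C\in(0,\infty)$ depend only on $d$.
\end{cor}

Holroyd, Schramm and Wilson \cite{hsw} proved that every finitary factor colouring of $\Z^d$, finitely dependent or not, has $\P(R_0>r)>1/\tower(C'r)$ for some $C'$. They also proved that no translation-invariant finitely dependent $3$-colouring exists for $d\geq 2$. So Corollary~\ref{four} is optimal in the number of colours and, up to constants, in the tail. Our results fall short in two respects. We do not determine the best constant in Theorem~\ref{few}, and we do not obtain linearly many colours and a tower tail in a single $1$-dependent colouring.

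\subsection*{Finitary factors}
Let $V_r(v)$ denote the ball of radius $r$ about $v$, and let $U=(U(v):v\in V)$ be i.i.d.\ uniform on $[0,1]$. A process $X$ is an \df{equivariant factor} of $U$ if $X=f(U)$ for a measurable $f$ that commutes with all automorphisms of $G$. The \df{coding radius} $R_v$ is the least $r$ such that $f(y)(v)=X(v)$ for every configuration $y$ that equals $U$ on $V_r(v)$. The factor is \df{finitary} if every $R_v$ is almost surely finite, and a \df{block factor} if the $R_v$ are bounded by a constant. An equivariant factor is invariant. We freely split each $U(v)$ into countably many independent variables. Our factors are described by exploration procedures; a vertex whose exploration meets a tie or does not terminate (a null event) is given colour $1$.

By a theorem of Spinka \cite{spinka}, every invariant finitely dependent process on $\Z^d$ is an equivariant finitary factor. The content of Theorem~\ref{few}(ii) is therefore the tail bound.

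\section{Preliminaries and proof outline}
\label{prelim}

Call two vertex sets \df{separated} if they are disjoint and no edge joins them. A process is $1$-dependent if and only if its restrictions to any two finite separated sets are independent. We write $G[A]$ for the subgraph induced by $A$.

Both of our colourings are \df{hereditary}: the law of the colours on a finite set $A$ depends only on $G[A]$, and is the product of the laws for its components. This property implies $1$-dependence. It is also robust enough to survive induction and iteration, whereas applying a block factor generally increases the dependence distance.

The only external result used in the proofs is the following, and it is needed only for Corollary~\ref{four}. Let $\Z^d[m]$ be the graph on $\Z^d$ that joins distinct sites at $1$-norm distance at most $m$.

\begin{prop}[{\cite[Corollary 15]{hsw}; see \cite[Proposition 14]{sym}}]\label{hsw}
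For each $d$ there exists $m$ with the following property. For every $q$ there is an isometry-equivariant block factor that takes any $q$-colouring of $\Z^d[m]$, together with an independent i.i.d.\ process, to a $4$-colouring of $\Z^d$.
\end{prop}

\subsection*{Steps of the constructions}
Theorem~\ref{few} is proved by linear algebra. Let $\nu$ be the uniform measure on $[q]$. If the two ends of an edge both have colour $c$, we may replace the point mass $\delta_c\otimes\delta_c$ with the signed measure
$$\delta_c\otimes\nu+\nu\otimes\delta_c-\nu\otimes\nu,$$
and neither end, observed alone, can detect the change. Starting from independent colours, we seek to remove all conflicts in this way. One may think of this as a signed version of Moser--Tardos resampling \cite{mt}. The steps are as follows.
\begin{enumerate}[label=(\roman*)]
\item The outcome is unique if it exists, and is therefore invariant and hereditary (Section~\ref{signed}).
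\item For $q\geq15\Delta$ it exists and is positive (Section~\ref{insertion}). We add one vertex at a time while controlling conditional probabilities, as in proofs of the Lov\'asz local lemma.
\item For $q\geq 30\Delta$ the same recursion is a contraction, which leads to a finitary factor (Section~\ref{coding}).
\end{enumerate}
The construction on $\Z$ in \cite{fls} also treats a large number of colours perturbatively, but by a different method.

The proof of Theorem~\ref{fast} can be read independently. As in \cite{hsw}, we iterate the colour reduction of Cole and Vishkin \cite{cv}, in which a vertex records a binary digit where its colour differs from its neighbour's. Normally this leaks information about the neighbour. We prevent the leak by splitting the position of the digit into two uniformly random summands, one for each end of the edge. This is additive secret sharing, used in the manner of the non-signalling boxes of \cite{pr}. The remaining steps are then:
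\begin{enumerate}[resume,label=(\roman*)]
\item a hereditary colouring of directed paths and cycles, with tower tail (Section~\ref{reduction});
\item a decomposition of $G$ into paths and cycles that adds nothing to the dependence distance (Section~\ref{conc}).
\end{enumerate}

\section{Signed colourings}
\label{signed}

Fix $G$ and $q$. For finite $A\subseteq V$, let $\Omega_A\subseteq[q]^A$ be the set of proper colourings of $G[A]$. Let $\cM_A=(\R^q)^{\otimes A}$ be the space of signed measures on $[q]^A$, with $\cM_\emptyset=\R$, and let $\cP_A$ be the subspace of those supported on $\Omega_A$. Put
$$\xi_c=\delta_c-\nu,\qquad\text{so that}\qquad \sum_{c\in[q]}\xi_c=0 .$$
Superscripts indicate the vertices at which tensor factors are placed. For instance, $\nu^A$ is the uniform measure on $[q]^A$. Let $\cI_A\subseteq\cM_A$ be the span of the measures
\begin{equation}\label{rel}
\xi_c^u\otimes\xi_c^v\otimes g,
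\end{equation}
where $uv$ is an edge of $G[A]$, $c\in[q]$, and $g\in\cM_{A\setminus\{u,v\}}$. We write $f\equiv f'$ if $f-f'\in\cI_A$.

Congruences are preserved by tensoring with a measure on a disjoint set. They are also preserved by taking marginals. Indeed, since $\xi_c$ has total mass $0$, the marginal of \eqref{rel} on $S\subseteq A$ vanishes unless $u,v\in S$, in which case it has the same form.

\begin{lemma}\label{unique}
For every finite $A$ we have $\cP_A\cap\cI_A=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $f\neq0$ lies in the intersection. Choose a minimal $S\subseteq A$ on which the marginal $z$ of $f$ is non-zero. Then $z\in\cP_S\cap\cI_S$, and summing $z$ over any one coordinate gives $0$. Hence, in the standard inner product on $\cM_S$, the measure $z$ is orthogonal to every tensor with a factor $\nu$. For any edge $uv$ of $G[S]$ it follows that
$$\langle z,\xi_c^u\otimes\xi_c^v\otimes g\rangle=\langle z,\delta_c^u\otimes\delta_c^v\otimes g\rangle=0,$$
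the last equality because $z\in\cP_S$. So $z$ is orthogonal to $\cI_S$, and thus to itself, a contradiction.
\end{proof}

Consequently there is at most one signed measure $P_A$ such that
\begin{equation}\label{def}
P_A\in\cP_A\qquad\text{and}\qquad P_A\equiv\nu^A .
\end{equation}

\begin{lemma}\label{process}
Suppose that $P_A$ exists and is non-negative for every finite $A$. Then the $P_A$ are the finite-dimensional distributions of an invariant, colour-symmetric, $1$-dependent $q$-colouring of $G$.
\end{lemma}

\begin{proof}
The marginal of $P_A$ on $S\subseteq A$ satisfies \eqref{def} for $S$, so it equals $P_S$. Taking $S=\emptyset$ shows that the total mass is $1$. Kolmogorov's theorem now gives a $q$-colouring. If $A$ and $B$ are separated then $P_A\otimes P_B$ satisfies \eqref{def} for $A\cup B$, so it equals $P_{A\cup B}$. Finally, condition \eqref{def} is preserved by isomorphisms of induced subgraphs and by permutations of $[q]$.
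\end{proof}

\begin{remark}
Let $A\neq\emptyset$. The proof of Lemma~\ref{unique} shows that $P_A$ is orthogonal to every $z\in\cP_A$ whose marginals on proper subsets all vanish. So $P_A$ is the element of $\cP_A$ of least Euclidean norm having the marginals $(P_S:S\subsetneq A)$. The recursion defining the symmetric $1$-dependent colourings of $\Z$ in \cite{hl2} writes the law on an interval, restricted to proper colourings, as a sum of functions that each ignore one coordinate. That law therefore has the same orthogonality property. By induction on $A$, our colouring of $\Z$ coincides with the one in \cite{hl2}.
\end{remark}

\section{Inserting a vertex}
\label{insertion}

Here we show that $P_A$ exists and is positive. Whenever $P_A$ is already known to be strictly positive on $\Omega_A$, we represent $f\in\cP_A$ by its \df{density} $f/P_A$. A linear map $\cP_B\to\cP_A$ is then represented by the matrix through which it acts on densities, with rows indexed by $\Omega_A$ and columns by $\Omega_B$. All matrices below are understood in this sense. The norm $\|L\|$ is the largest absolute row sum.

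It pays to keep track of signs. Say that $L$ has \df{type} $(a,b)$ if $L=L^+-L^-$ for entrywise non-negative matrices with $\|L^+\|\leq a$ and $\|L^-\|\leq b$. We call $a+b$ the \df{size} of the type; it is an upper bound for $\|L\|$. If $L$ and $L'$ have types $(a,b)$ and $(a',b')$, then $-L$, $L+L'$ and $LL'$ have types
$$(b,a),\qquad (a+a',\,b+b'),\qquad (aa'+bb',\,ab'+ba')$$
respectively. In particular, sizes add and multiply. Define
$$\beta=\tfrac97,\qquad T=\tfrac{17}{11},\qquad\text{and note that}\quad \beta T<2 .$$

\begin{prop}\label{insert}
Let $G$ have maximum degree at most $\Delta$, and let $q\geq15\Delta$. For every finite $A$, the measure $P_A$ exists and is strictly positive on $\Omega_A$. Moreover, the following hold for each $u\in A$, where $B=A\setminus\{u\}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all $x\in\Omega_A$, the ratio $p_{A,u}(x):=P_A(x)/P_B(x|_B)$ satisfies
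$$\tfrac{11}{14}\leq q\,p_{A,u}(x)\leq\beta .$$
\item There is a linear map $J_{A,u}:\cP_B\to\cP_A$ with $J_{A,u}f\equiv\nu^u\otimes f$ for all $f\in\cP_B$. It has type $(\frac{14}{11},\frac3{11})$, which has size $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\#A$, starting from $P_\emptyset=1$. Fix $u\in A$, and let $\Gamma$ be the set of neighbours of $u$ in $B$.

We first construct an operator that erases a colour $c$ from $\Gamma$ and reinserts the erased vertices. Let $F_c:\cP_B\to\cP_B$ be multiplication by the indicator that $c$ does not occur on $\Gamma$. For non-empty $K\subseteq\Gamma$, define $L_{c,K}:\cP_B\to\cP_{B\setminus K}$ by
$$(L_{c,K}f)(z)=f(z,c^K)\,\mathbf 1[c\text{ does not occur in $z$ on }\Gamma\setminus K],$$
where $(z,c^K)$ is the extension of $z$ that equals $c$ on $K$. Classifying colourings by the set of vertices of $\Gamma$ that have colour $c$ gives
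\begin{equation}\label{split}
f=F_cf+\sum_{\emptyset\neq K\subseteq\Gamma}\delta_c^K\otimes L_{c,K}f .
\end{equation}
Let $J_K:\cP_{B\setminus K}\to\cP_B$ be the composition of the maps from (ii) that insert the vertices of $K$ one by one. These exist by the inductive hypothesis, and $J_Kg\equiv\nu^K\otimes g$. Put
$$N_c=\sum_{\emptyset\neq K\subseteq\Gamma}J_KL_{c,K}.$$
By \eqref{rel} we have $\xi_c^u\otimes\delta_c^w\otimes g\equiv\xi_c^u\otimes\nu^w\otimes g$ for every $w\in\Gamma$. Applying this to each vertex of $K$ in \eqref{split} yields
\begin{equation}\label{erase}
\xi_c^u\otimes f\equiv\xi_c^u\otimes(F_c+N_c)f,\qquad f\in\cP_B .
\end{equation}

Next we bound $N_c$. Let $j=\#K$. By (i), applied $j$ times, $P_B(z,c^K)\leq(\beta/q)^jP_{B\setminus K}(z)$. So $L_{c,K}$ has type $((\beta/q)^j,0)$. By (ii), $J_K$ has a type of size $T^j$ that depends only on $j$. Hence $N_c$ has a type that does not depend on $c$, of size at most
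\begin{equation}\label{Nbound}
\sum_{j\geq1}\binom{\Delta}{j}\Bigl(\frac{\beta T}{q}\Bigr)^j\leq e^{2\Delta/q}-1\leq e^{2/15}-1\leq\frac17 .
\end{equation}
Thus $I-N_c$ is invertible. The operators $E_c:=(I-N_c)^{-1}-I=\sum_{n\geq1}N_c^n$ have a common type $(a,b)$ with $a+b\leq\frac16$.

Set $S_c=F_c(I+E_c)$. Rearranging \eqref{erase} and replacing $f$ with $(I-N_c)^{-1}f$ gives $\xi_c^u\otimes f\equiv\xi_c^u\otimes S_cf$. Now sum over $c$. Since $\sum_c\xi_c=0$, we obtain
\begin{equation}\label{key}
\nu^u\otimes Sf\equiv\sum_c\delta_c^u\otimes S_cf,\qquad\text{where } S:=\sum_cS_c .
\end{equation}
The right side belongs to $\cP_A$, because of the factor $F_c$ in $S_c$. So it remains to invert $S$.

The matrix $D=\sum_cF_c$ is diagonal, and its entry at $y$ is the number of colours absent from $y|_\Gamma$. The diagonal entries of $qD^{-1}$ therefore lie in $[1,\frac{15}{14}]$. We have
$$S=D(I+M),\qquad\text{where } M:=D^{-1}\sum_cF_cE_c .$$
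Each row of $M$ is a convex combination of the corresponding rows of the $E_c$, so $M$ also has type $(a,b)$. Hence $(I+M)^{-1}=\sum_{n\geq0}(-M)^n$ exists, and has a type of size at most $\frac65$. By \eqref{key}, we may define
$$J_{A,u}f=\sum_c\delta_c^u\otimes S_cS^{-1}f,\qquad P_A=J_{A,u}P_B .$$
Then $J_{A,u}f\equiv\nu^u\otimes f$, and $P_A$ satisfies \eqref{def}. By Lemma~\ref{unique}, $P_A$ does not depend on the choice of $u$.

Finally we prove the bounds. We have $S_cS^{-1}=F_cW_cD^{-1}$, where
$$W_c:=(I+E_c)(I+M)^{-1}=I+(E_c-M)(I+M)^{-1}.$$
Since $E_c$ and $M$ have the same type, $E_c-M$ has type $(\frac16,\frac16)$. So $W_c-I$ has type $(\frac15,\frac15)$, and
\begin{equation}\label{Wtype}
qW_cD^{-1}-qD^{-1}\quad\text{has type}\quad\bigl(\tfrac3{14},\tfrac3{14}\bigr).
\end{equation}
Let $x\in\Omega_A$ equal $y$ on $B$ and $c$ at $u$. The density of $P_B$ is the constant function $1$, so
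\begin{equation}\label{prow}
q\,p_{A,u}(x)\ \text{ is the sum of row $y$ of }\ qW_cD^{-1}.
\end{equation}
By \eqref{Wtype}, this sum lies between $1-\frac3{14}$ and $\frac{15}{14}+\frac3{14}$. This proves (i), and the positivity of $P_A$. Row $x$ of $J_{A,u}$ is obtained by dividing row $y$ of $qW_cD^{-1}$ by its sum. Its negative entries thus have total absolute value at most $\frac3{14}\cdot\frac{14}{11}=\frac3{11}$. Since it sums to $1$, its positive entries total at most $\frac{14}{11}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}(i)]
Combine Proposition~\ref{insert} with Lemma~\ref{process}.
\end{proof}

\section{Exponential coding}
\label{coding}

The formula for $J_{A,u}$ refers to insertions only at neighbours of $u$. It follows that distant vertices have little influence, as we now show. Let $\lambda=0.98$.

\begin{prop}\label{mixing}
Let $G$ have maximum degree at most $\Delta$, and let $q\geq30\Delta$ and $r\geq1$. Suppose that $A$ is finite, $u\in A'\subseteq A$, and $A\cap V_r(u)\subseteq A'$. Then
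$$q\,\bigl|p_{A,u}(x)-p_{A',u}(x|_{A'})\bigr|\leq4\lambda^{r-1},\qquad x\in\Omega_A .$$
\end{prop}

\begin{proof}
Each matrix $L$ in the proof of Proposition~\ref{insert} has a counterpart $L'$ constructed from $A'$ instead of $A$. Let $\pi$ denote restriction of a colouring to the vertices in $A'$. Define the \df{discrepancy}
$$\disc{L}=\sup_{\|\psi\|_\infty\leq1}\bigl\|L(\psi\circ\pi)-(L'\psi)\circ\pi\bigr\|_\infty ,$$
where $\psi$ ranges over functions on the column set of $L'$. The discrepancy is subadditive, and
$$\disc{L_1L_2}\leq\|L_1\|\,\disc{L_2}+\disc{L_1}\,\|L_2'\| .$$
Summing a geometric series, we deduce that $\disc{(I\pm L)^{-1}}\leq\disc{L}/(1-h)^2$ whenever $\|L\|,\|L'\|\leq h<1$.

Let $\epsilon_r$ be the supremum, over all $(A,A',u)$ satisfying the hypothesis, of the larger of $\disc{J_{A,u}}$ and $\max_x q|p_{A,u}(x)-p_{A',u}(x|_{A'})|$. Proposition~\ref{insert} gives $\epsilon_1\leq2T<4$. It suffices to prove that $\epsilon_r\leq\lambda\epsilon$ for $r\geq2$, where $\epsilon=\epsilon_{r-1}$.

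Since $r\geq 2$, the set $A'$ contains $\Gamma$ and all neighbours of $\Gamma$ in $A$. So $F_c$ and $D^{-1}$ have discrepancy $0$. Also, for $z\in\Omega_{B\setminus K}$, the colouring $(z,c^K)$ is proper if and only if its restriction to $A'$ is. The insertions that make up $J_K$ take place at vertices of $\Gamma$, where the hypothesis holds with $r-1$ in place of $r$. The same is true of the $j=\#K$ ratios whose product is $P_B(z,c^K)/P_{B\setminus K}(z)$. Therefore
$$\disc{J_K}\leq jT^{j-1}\epsilon,\qquad \disc{L_{c,K}}\leq j\beta^{j-1}q^{-j}\epsilon .$$
Using $\Delta/q\leq\frac1{30}$, $\beta+T<3$ and $e^{1/15}\leq\frac{15}{14}$, we get
$$\disc{N_c}\leq\sum_{j\geq1}\frac{(\Delta/q)^j}{j!}\,j(\beta T)^{j-1}(\beta+T)\,\epsilon\leq\frac{3e^{1/15}}{30}\,\epsilon\leq\frac3{28}\,\epsilon .$$

The estimate \eqref{Nbound} now gives $\|N_c\|\leq\frac1{14}$. Hence $\|I+E_c\|\leq\frac{14}{13}$, $\|M\|\leq\frac1{13}$ and $\|(I+M)^{-1}\|\leq\frac{13}{12}$, and likewise for the primed matrices. The weights in the convex combinations defining $M$ depend only on the colours on $\Gamma$. So $\disc{M}\leq\max_c\disc{E_c}\leq(\frac{14}{13})^2\frac3{28}\epsilon$, and
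$$\disc{W_c}\leq\Bigl(\frac{14}{13}\Bigl(\frac{13}{12}\Bigr)^2+\frac{13}{12}\Bigr)\Bigl(\frac{14}{13}\Bigr)^2\frac3{28}\,\epsilon=\frac7{24}\,\epsilon .$$
Since $\|qD^{-1}\|\leq\frac{30}{29}$, it follows that $\disc{qW_cD^{-1}}\leq\frac{35}{116}\epsilon$. By \eqref{prow}, with $\psi=1$, the same bound holds for $q|p_{A,u}(x)-p_{A',u}(x|_{A'})|$. Lastly, divide each row by its sum, which is at least $\frac{11}{14}$. The identity $\frac st-\frac{s'}{t'}=\frac1t\bigl((s-s')+\frac{s'}{t'}(t'-t)\bigr)$ gives
$$\disc{J_{A,u}}\leq\frac{14}{11}\,(1+T)\,\frac{35}{116}\,\epsilon\leq\lambda\epsilon ,$$
as required.
\end{proof}

To obtain a factor we sample the sites in random order, each one consulting earlier sites up to a random distance. The method combines Kalikow's decomposition of conditional probabilities \cite{kalikow} with the counting of decreasing paths used in \cite{no}.

\begin{proof}[Proof of Theorem~\ref{few}(ii)]
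Let $X$ be the colouring from part (i). Given a site $u$, a finite set $B\not\ni u$ and $y\in\Omega_B$, write $\kappa(c)=\P(X(u)=c\mid X|_B=y)$. For $r\geq1$, let $\kappa_r(c)$ be the infimum of the same conditional probability over all such pairs $(\tilde B,\tilde y)$ that agree with $(B,y)$ inside $V_r(u)$. Put $\kappa_0=0$. Then $\kappa_r(c)$ is non-decreasing in $r$, and is at most $\kappa(c)$. Comparing every $(\tilde B,\tilde y)$ with its restriction to $V_r(u)$ by Proposition~\ref{mixing}, we find that
$$\sum_c\kappa_r(c)\geq1-4\lambda^{r-1}.$$
In particular $\kappa_r(c)\to\kappa(c)$ as $r\to\infty$.

Divide $[0,1)$ into consecutive intervals of lengths $\kappa_r(c)-\kappa_{r-1}(c)$, in lexicographic order of $(r,c)$. Given a uniform variable $U(u)$, assign to $u$ the colour $c$ of the interval containing $U(u)$. This colour has law $\kappa$. Let $\rho_u$ be the least $r\geq1$ with $U(u)<1-4\lambda^{r-1}$. Then $\rho_u$ has exponential tail, and the colour depends only on $U(u)$ and the part of $(B,y)$ within distance $\rho_u$ of $u$.

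Now take i.i.d.\ uniform variables $(\tau(v),U(v):v\in\Z^d)$. Colour a finite set $A$ in increasing order of $\tau$, applying the above rule at each site with $B$ the set of earlier sites of $A$. The result $X^A$ has law $P_A$.

Draw an arrow from $v$ to $w$ if $\tau(w)<\tau(v)$ and $w\in V_{\rho_v}(v)$. Let $R$ be the supremum of $|v|+\rho_v$ over the sites $v$ reachable from $0$ along arrows, including $0$ itself. Choose $a>0$ so that $H:=\E[\#V_{\rho_0}(0)\,e^{a\rho_0}]<\infty$. If $0=v_0,\ldots,v_n$ is a path of arrows then $|v_n|+\rho_{v_n}\leq\sum_i\rho_{v_i}$. The times at $n+1$ given distinct sites are decreasing with probability $1/(n+1)!$, independently of the radii. Summing over paths gives
$$\E e^{aR}\leq\sum_{n\geq0}\frac{H^{n+1}}{(n+1)!}<\infty .$$

The value of $R$ is determined by the variables in $V_R(0)$. By induction in order of $\tau$ over the reachable sites, $X^A(0)$ takes the same value for all finite $A\supseteq V_R(0)$, and this value is determined by the same variables. The corresponding holds at every site. The limit of $X^A$ as $A\uparrow\Z^d$ is thus a finitary factor with the law of $X$, and its coding radius at $0$ is at most $R$. Since $X$ is invariant, every step commutes with isometries.
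\end{proof}

\section{Colour reduction without signalling}
\label{reduction}

We turn to Theorem~\ref{fast}. Call a loopless directed graph \df{linear} if each vertex has at most one predecessor and at most one successor. Its components are directed paths (finite or infinite) and directed cycles. Define
$$m_1=10,\qquad m_{n+1}=2^{m_n/2-1},$$
so that the sequence begins $10,16,128,2^{63}$. If $m_n\geq16t$ with $t\geq1$, then $m_{n+1}\geq2^{8t-1}\geq16e^t$. Hence $m_n\geq\tower(n-2)$ for all $n\geq2$.

\begin{prop}\label{line}
There is a rule, commuting with isomorphisms, that assigns to each linear directed graph $H$ with i.i.d.\ uniform vertex variables a $290$-colouring $X^H$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each vertex $v$ and each $n\geq1$, with probability at least $1-1/m_n$ the colour $X^H(v)$ is determined by following predecessors from $v$ for at most $n$ steps and reading the variables found.
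\item For each finite vertex set $A$, the restriction of $X^H$ to $A$ has the same law as $X^{H[A]}$.
\end{enumerate}
In particular, $X^H$ is $1$-dependent.
\end{prop}

\begin{proof}
We use a sequence of palettes. Write $\Z_m$ for the integers modulo $m$, and let $C_n$ be the disjoint union
$$C_n=\bigl\{(a,b)\in\Z_{m_n}^2:a\neq b\bigr\}\ \sqcup\ \bigl(\Z_{m_n}^2\times\{0,1\}\bigr).$$
Then $\#C_1=290$, and $\#C_{n+1}\leq3m_{n+1}^2\leq2^{m_n}$. So we may encode the elements $s\in C_{n+1}$ as distinct binary strings $(s[k]:k\in\Z_{m_n})$. For $s\neq s'$, fix a position $k_n(s,s')$ at which their strings differ, and put $k_n(s,s)=0$.

For each vertex $v$ and $n\geq1$, let $a'_n(v),b_n(v),i'_n(v),j_n(v)$ be independent uniform elements of $\Z_{m_n}$. Put $a_n(v)=b_n(u)$ if $v$ has a predecessor $u$, and $a_n(v)=a'_n(v)$ otherwise. Let $S_0$ be the set of all vertices, and let
$$S_n=\{v\in S_{n-1}:a_n(v)=b_n(v)\},\qquad\text{so that}\quad\P(v\in S_n)=\frac1{m_1\cdots m_n}.$$
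For $v\in S_{n-1}$ we define $X_n(v)\in C_n$ recursively by
$$X_n(v)=\begin{cases}
\bigl(a_n(v),\,b_n(v)\bigr),&v\notin S_n,\\[3pt]
\bigl(i_n(v),\,j_n(v),\,X_{n+1}(v)[\,i_n(v)+j_n(v)\,]\bigr),&v\in S_n,
\end{cases}$$
where
\begin{equation}\label{share}
i_n(v)=k_n\bigl(X_{n+1}(u),X_{n+1}(v)\bigr)-j_n(u)
\end{equation}
if $v$ has a predecessor $u\in S_n$, and $i_n(v)=i'_n(v)$ otherwise. We take $X^H=X_1$.

Each level of the recursion moves back by at most one vertex. So the evaluation of $X_1(v)$ ends by level $n$, and goes back at most $n$ steps, unless $S_n$ contains $v$ or a vertex at most $n-1$ steps behind it. That event has probability at most $n/(m_1\cdots m_n)\leq1/m_n$. This proves (i). It shows in the same way that every $X_n$ is almost surely well defined.

To check that we have a colouring, let $u$ be the predecessor of $v$. We claim that $X_n(u)\neq X_n(v)$ whenever $u,v\in S_{n-1}$. Almost surely this condition holds for only finitely many $n$, so we can use downward induction. There are three cases.
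\begin{itemize}
\item If exactly one of $u,v$ lies in $S_n$, their colours belong to different parts of $C_n$.
\item If neither does, then $a_n(u)\neq b_n(u)=a_n(v)$.
\item If both do, then $X_{n+1}(u)\neq X_{n+1}(v)$ by induction. Suppose that $X_n(u)$ and $X_n(v)$ agree in their first two coordinates. Then $i_n(u)+j_n(u)$ and $i_n(v)+j_n(v)$ both equal $i_n(v)+j_n(u)$. By \eqref{share}, this is a position at which $X_{n+1}(u)$ and $X_{n+1}(v)$ differ. So the third coordinates disagree.
\end{itemize}

We now prove (ii). Let $\cL$ be the family of all the labels $a_n(v),b_n(v)$, and let $\cL_A$ be the subfamily with $v\in A$. The law of $\cL_A$ depends only on $H[A]$: the labels are independent and uniform, except that $a_n(v)=b_n(u)$ for each arc $(u,v)$ of $H[A]$.

Fix $n$, and condition on $\cL$ and on the whole of $X_{n+1}$. These do not involve the variables $i'_n,j_n$. Consider a vertex $v\in A\cap S_n$ with no predecessor in $A\cap S_n$. Then $i_n(v)$ is either $i'_n(v)$, or a constant minus $j_n(u)$ for some $u\notin A$, and different vertices $v$ give different vertices $u$. Hence these variables $i_n(v)$, together with $(j_n(w):w\in A\cap S_n)$, are conditionally independent and uniform. For all other $v\in A\cap S_n$, formula \eqref{share} involves only vertices of $A$. Thus the conditional law of $X_n$ on $A\cap S_{n-1}$ is a function only of $H[A]$, $\cL_A$, and the restriction of $X_{n+1}$ to $A\cap S_n$.

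Given $\cL$, choose $N$ with $A\cap S_N=\emptyset$, and apply this conclusion for $n=N,N-1,\ldots,1$. It shows that the conditional law of $X_1|_A$ given $\cL$ is a function only of $H[A]$ and $\cL_A$. So the law of $X_1|_A$ depends only on $H[A]$, which proves (ii).

Finally, different components of $H[A]$ are coloured in $X^{H[A]}$ using disjoint sets of variables. Together with (ii), this gives $1$-dependence.
\end{proof}

\section{Concluding steps}
\label{conc}

We split the edges of $G$ into linear directed graphs by having each vertex number its neighbours at random. Such numberings are standard in distributed computing, and Tim\'ar \cite{timar} uses a closely related decomposition. The additional observation is that a hereditary colouring of a set $A$ does not depend on the numberings made outside $A$. To produce the numberings equivariantly we borrow the ranking device of \cite[Proposition 9]{sym}.

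\begin{proof}[Proof of Theorem~\ref{fast}]
Give each vertex $v$ a uniform variable $Y(v)\in[0,1]$ and a uniformly random permutation $\sigma_v$ of $[\Delta]$, all independent. For a neighbour $w$ of $v$, put $\pi_v(w)=\sigma_v(k)$ if $w$ has the $k$th smallest $Y$-value among the neighbours of $v$. Conditional on $Y$, the $\pi_v$ are independent uniformly random injections into $[\Delta]$. This conditional law does not depend on $Y$. Hence the pairs $Z(v)=(\pi_v,Y(v))$ are independent for different $v$.

For $1\leq s\leq t\leq\Delta$, define a directed graph $H_{s,t}$ on $V$ as follows. It has an arc $(u,v)$ whenever $uv\in E$, $\pi_u(v)=s$ and $\pi_v(u)=t$, with the extra requirement $Y(u)<Y(v)$ if $s=t$. Each $H_{s,t}$ is linear, and almost surely every edge of $G$ occurs in one of them. Moreover, $H_{s,t}[A]$ is a function of $Z|_A$.

Apply Proposition~\ref{line} to each $H_{s,t}$, using fresh independent variables each time, and let
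$$X(v)=\bigl(X^{H_{s,t}}(v):1\leq s\leq t\leq\Delta\bigr).$$
This is a $290^{\Delta(\Delta+1)/2}$-colouring of $G$, and an equivariant factor.

Let $A$ and $B$ be finite separated sets in $G$. They are separated in every $H_{s,t}$. So, conditional on $Z$, the restrictions $X|_A$ and $X|_B$ are independent. By Proposition~\ref{line}(ii), their conditional laws are functions of $Z|_A$ and $Z|_B$ respectively. Since $Z|_A$ and $Z|_B$ are independent, so are $X|_A$ and $X|_B$.

The arcs at a vertex are determined by the variables within distance $2$ of it. Proposition~\ref{line}(i) and a union bound over $(s,t)$ therefore give
$$\P(R_v>n+2)\leq\frac{\Delta^2}{m_n}\leq\frac{\Delta^2}{\tower(n-2)},\qquad n\geq2 ,$$
which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Take $m$ from Proposition~\ref{hsw}, and apply Theorem~\ref{fast} to the graph $\Z^d[m]$. Every isometry of $\Z^d$ is an automorphism of this graph, so the factor is isometry-equivariant. In the metric of $\Z^d$, the colouring is $m$-dependent and its coding radius at $v$ is at most $mR_v$. Now apply the block factor of Proposition~\ref{hsw}, whose radius we call $b$. The result is an $(m+2b)$-dependent $4$-colouring of $\Z^d$, with coding radius at the origin at most $b+m\max_{|v|\leq b}R_v$. A union bound over $v$ completes the proof.
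\end{proof}

\section*{Open Questions}

\begin{enumerate}
\item Does every graph of maximum degree $\Delta$ have an invariant $1$-dependent colouring with $(e+o(1))\Delta$ colours? This would match the lower bound for trees. The constant $15$ reflects our estimates, and we do not know for exactly which $q$ the measures \eqref{def} exist and are non-negative.
\item Can a single $1$-dependent colouring of $\Z^d$ have $O(d)$ colours and be an equivariant finitary factor with tower tail? We cannot achieve this even with polynomially many colours.
\item What is the least $k$ for which $\Z^d$ has an invariant $k$-dependent $4$-colouring? The distance in Corollary~\ref{four} comes from Proposition~\ref{hsw}, and remains very large.
\end{enumerate}

\end{document}
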